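# Climbing dislocations in the stripe patterns of bi-stable systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider isotropic reaction-diffusion systems on the plane with two stable states that are exchanged by a symmetry and joined by a stable standing front. If the fronts repel each other, they form spectrally stable stripes of every large spacing $L$. We prove that these stripes carry an isolated dislocation. This is an exact travelling wave on $\mathbb R^2$ in which one stripe ends, which approaches perfect stripes in every direction, and whose phase winds once around the core. Its speed is $\pi d/L$ to leading order, where $d$ is the transverse diffusion coefficient of a front. The stripes have large amplitude, and no gradient structure or comparison principle is assumed. We verify the hypotheses for the singularly perturbed systems of Doelman, Iron and Nishiura. Their stable regular fronts remain stable in the plane, and the sign of one explicit integral decides between unstable stripes and stable stripes with dislocations.

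## 1. Introduction

The systems studied here have the form
$$u_t=D\Delta u+f(u),\qquad u(x,y,t)\in\mathbb R^N,\quad (x,y)\in\mathbb R^2,\tag{1.1}$$
where $D$ is symmetric and positive definite and $f$ is smooth. We assume that there is an orthogonal involution $R$ with $RD=DR$ and $f(Ru)=Rf(u)$. The guiding example is
$$U_t=\varepsilon^2\Delta U+(1+V-U^2)U,\qquad \tau V_t=\Delta V+F(U^2,V;\varepsilon),\tag{1.2}$$
with $F(1,0;\varepsilon)=0$ and $R(U,V)=(-U,V)$.

Doelman, Iron and Nishiura [9] analysed the fronts of (1.2) on the line, as preparation for a study of planar stripe patterns and their defects. They left the planar stability of fronts and stripes to future work. We settle these stability questions for their regular fronts and widely spaced stripes. We then construct the basic point defect of a stripe pattern, the dislocation, for the whole class (1.1).

Our hypotheses concern a single front. We write $\langle\cdot,\cdot\rangle$ for the $L^2(\mathbb R)$ inner product.

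**(A1)** *There is a solution $q$ of $Dq''+f(q)=0$ with $q(-x)=Rq(x)$ and limits $q(\pm\infty)=u_\pm$, $u_-\ne u_+$. For all real $\ell$ the operator*
$$\mathcal L(\ell)=D(\partial_x^2-\ell^2)+f'(q)$$
*has its $L^2$ spectrum in $\{\operatorname{Re}\lambda<0\}$, apart from an isolated, algebraically simple eigenvalue $0$ of $\mathcal L(0)$. If $\psi_0$ is the adjoint eigenfunction with $\langle\psi_0,q'\rangle=1$, then $d:=\langle\psi_0,Dq'\rangle>0$.*

Thus the planar front is spectrally stable, with critical eigenvalue $-d\ell^2+O(\ell^4)$. By (A1), the matrix $-D^{-1}f'(u_+)$ has no eigenvalue in $(-\infty,0]$. It therefore has a square root $M$ with spectrum in the open right half-plane.

**(A2)** *$M$ has a simple real eigenvalue $\mu$ that is smaller than the real parts of its other eigenvalues. With $\psi=D\psi_0/d$,*
$$K:=\lim_{x\to\infty}e^{2\mu x}\,\psi(x)\cdot(q(x)-u_+)\neq0 .$$

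The limit exists by standard asymptotic integration. Distant fronts repel each other if $K>0$ and attract each other if $K<0$.

For every large $L$ there are stripes $Q_L(x)$ made of fronts at distance $L$ (Theorem 2.1). They are spectrally stable in the plane if $K>0$ and unstable if $K<0$ (Theorem 3.1). Our main result, Theorem 4.1, states that for $K>0$ they carry an isolated dislocation $u(x,y-ct)$, with
$$c=\frac{\pi d}{L}+O\Big(\frac{\log L}{L^2}\Big).$$
One stripe ends in a round tip, which retracts at constant speed. Behind the tip, infinitely many fronts move sideways to close the gap. Theorem 5.1 verifies the hypotheses for (1.2).

The motion of dislocations along the stripes, called climb, has long been described by formal phase and amplitude equations [17, 18]. The closest published rigorous result we know is due to Haragus and Scheel [11]. They work near onset in an anisotropic Swift–Hohenberg equation and find dislocations in an infinite strip, which correspond to periodic rows of defects in the plane. Grain boundaries have been constructed near onset [12] and computed away from it [14]. We know of no published existence proof for an isolated dislocation in stripes of large amplitude. There is no amplitude equation in this regime, and the defect disturbs infinitely many interfaces.

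Several ingredients come from earlier work. The weak interaction of fronts and pulses and the stability of long-period patterns on the line are treated in [10, 16]. Sections 2 and 3 give short proofs of the forms we need. The tip is the translating solution of curvature flow known as the grim reaper [15]. We glue fronts along curves in the manner of del Pino, Kowalczyk, Pacard and Wei [5, 6], who obtain Toda systems for the interfaces of the Allen–Cahn equation; see also [4, 13]. Finger-shaped travelling waves of that scalar equation are constructed in [2].

The main new difficulty is the wake. It starts from a gap of width $3L$, far outside the linear regime of an exponential interaction, and it relaxes slowly. We fill each gap with an exact periodic solution, so that all errors in the wake are controlled by the dissipation of a Toda gradient flow. A single energy identity then gives the bounds for a fixed point argument, and we never linearize about the wake.

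Sections 2 and 3 treat the existence and stability of stripes. Section 4 constructs the dislocation, and section 5 applies the theory to (1.2). Section 6 lists what remains open.

## 2. The existence problem for stripes

We assume (A1) and (A2) in sections 2–4. Put
$$g=D^{-1}f,\qquad B=dD^{-1},\qquad A=\partial_z^2+g'(q).$$
Then $\psi$ spans $\ker A^*$. Since $q'(-z)=-Rq'(z)$, also $\psi(-z)=-R\psi(z)$. Hence
$$\langle\psi,q'\rangle=\langle\psi,Bq'\rangle=1,\qquad\langle\psi,q''\rangle=0.\tag{2.1}$$
As $z\to\infty$ we have $q-u_+\sim ae^{-\mu z}$ and $\psi\sim a^*e^{-\mu z}$, together with derivatives, where $Ma=\mu a$ and $K=a^*\cdot a$. The sign $\lesssim$ hides constants that do not depend on the asymptotic parameter.

**Theorem 2.1.** *For all large $r$ there is a solution $Q(z;r)$ of $Q''+g(Q)=0$, smooth in $(z,r)$, with $Q(-z;r)=Q(z+r;r)=RQ(z;r)$ and*
$$|\partial_z^i\partial_r^j(Q-q)|\lesssim e^{-\mu(r-|z|)}\qquad(|z|\le r/2,\ \ i,j\le2).\tag{2.2}$$
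*Moreover, uniformly for $|z|\le1$ as $r\to\infty$,*
$$\omega:=\psi\cdot\partial_z\partial_rQ-\psi'\cdot\partial_rQ=-2\mu^2Ke^{-\mu r}(1+o(1)).\tag{2.3}$$

*Proof.* Let $\Sigma=\{(v,v'):Rv=v,\ Rv'=-v'\}$. It suffices to solve the equation on $[0,r/2]$ with $(Q,Q')(0)\in\Sigma$ and $Q'(r/2)=0$, and then reflect.

The equation $Av=0$ has an exponential dichotomy on $[0,\infty)$ [3]. Its rate is $\mu$, because $\mu$ is simple and the coefficients converge exponentially. The $N$-dimensional space $\Sigma$ is transverse to the stable space at $z=0$. Otherwise $A$ would have a kernel element of the parity opposite to that of $q'$. We may thus take $\Sigma$ as the unstable space at $z=0$. As $z\to\infty$ the unstable space tends to $\{(v,Mv)\}$, which is transverse to $\{v'=0\}$. So the problem $Av=b$, $(v,v')(0)\in\Sigma$, $v'(r/2)=\beta$ has a unique solution, and
$$|v(z)|+|v'(z)|\lesssim e^{-\mu(r/2-z)}|\beta|+\int_0^{r/2}e^{-\mu|z-t|}|b(t)|\,dt.\tag{2.4}$$

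For $v=Q-q$ we have $\beta=-q'(r/2)$ and $b=O(|v|^2)$. By (2.4), this is a contraction problem in the norm $\sup e^{\mu(r-z)}(|v|+|v'|)$. The solution is nondegenerate, hence smooth in $r$. Differentiating the equation and the condition $Q'(r/2;r)=0$ in $r$, and using (2.4) again, gives (2.2).

At $z=r/2$, both $(v,v')$ and $(\partial_rQ,\partial_rQ')$ lie within $o(e^{-\mu r/2})$ of $\{(v,Mv)\}$. Up to errors of this size, we find successively that
$$v=ae^{-\mu r/2},\qquad \partial_rQ'=-\tfrac12Q''=-\mu^2ae^{-\mu r/2},\qquad\partial_rQ=-\mu ae^{-\mu r/2}.$$
So (2.3) holds at $z=r/2$. Finally, $\omega$ is even in $z$, and
$$\omega'=\psi\cdot(g'(q)-g'(Q))\partial_rQ=O(e^{-\mu(2r-z)})$$
has integral $O(e^{-3\mu r/2})$ over $[0,r/2]$. ∎

The stripes are $Q_L=Q(\cdot\,;L)$, of period $2L$. To describe unequal gaps, fix a smooth increasing step $\theta$ with $\theta=0$ on $(-\infty,-1]$ and $\theta=1$ on $[1,\infty)$. Set
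$$P(z;r_-,r_+)=(1-\theta(z))Q(z;r_-)+\theta(z)Q(z;r_+),\qquad p(r)=2\mu Ke^{-\mu r}.$$

**Lemma 2.2.** *The function $Z=P''+g(P)$ is supported in $[-1,1]$. As $\min r_\pm\to\infty$,*
$$|Z|\lesssim|p(r_+)-p(r_-)|,\qquad\langle\psi,Z\rangle=(1+o(1))\,(p(r_+)-p(r_-)).$$

*Proof.* Let $v=\int_{r_-}^{r_+}\partial_rQ\,dr$. By (2.2), $|v|+|v'|\lesssim|p(r_+)-p(r_-)|$ on $[-1,1]$. There $Z=\theta''v+2\theta'v'+O(|v|^2)$, and
$$\langle\psi,\theta''v+2\theta'v'\rangle=\int\theta'\,(\psi\cdot v'-\psi'\cdot v)\,dz .$$
Now use (2.3), whose leading term is $p'(r)$. ∎

Given positions $x_j$, $j\in\mathbb Z$, with large gaps $r_j=x_j-x_{j-1}$, the *glued profile* is
$$R^jP(x-x_j;r_j,r_{j+1})\quad\text{on the cell}\quad -r_j/2\le x-x_j\le r_{j+1}/2.\tag{2.5}$$
The formulas of neighbouring cells agree near their common endpoint. So the profile is smooth in $x$ and in the positions.

## 3. The stability of stripes

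By Bloch decomposition, the spectrum of the linearization of (1.1) at $Q_L$ on $L^2(\mathbb R^2)$ consists of the eigenvalues of
$$Dv''-\ell^2Dv+f'(Q_L)v=\lambda v,\qquad v(x+L)=e^{i\sigma}Rv(x),\tag{3.1}$$
with $\ell\in\mathbb R$ and $|\sigma|\le\pi$.

**Theorem 3.1.** *If $K>0$, there is $c_1>0$ such that, for all large $L$, every eigenvalue of (3.1) satisfies*
$$\operatorname{Re}\lambda\le-c_1\min\{1,\ \ell^2+e^{-\mu L}\sigma^2\}.$$
*If $K<0$ and $L$ is large, there is an eigenvalue with $\operatorname{Re}\lambda>0$.*

*Proof.* Consider any sequence of eigenvalues with $L\to\infty$ and $\liminf\operatorname{Re}\lambda\ge0$. The usual energy estimate bounds $\lambda$ and $\ell$. Take adjoint eigenfunctions $\psi_L$ of supremum norm one, with the supremum attained in $[-L/2,L/2]$.

The maximum points stay bounded. Otherwise a translate would converge to a nonzero bounded solution of the constant coefficient problem at $u_+$ or $u_-$, contrary to (A1). So a subsequence converges locally to a nonzero bounded, and hence decaying, solution of the adjoint problem for the front. By (A1), $(\lambda,\ell)\to(0,0)$. After multiplication by bounded constants, $\psi_L\to\psi_0$ locally uniformly.

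Let $v_0$ be minus the derivative of (2.5) at $x_j=jL$ in the direction $(e^{ij\sigma})$. It satisfies the Bloch condition. On $[-L/2,L/2]$,
$$v_0=Q_L'-\big[(1-e^{-i\sigma})(1-\theta)+(e^{i\sigma}-1)\theta\big]\partial_rQ,$$
$$v_0''+g'(Q_L)v_0=2(1-\cos\sigma)\,(\theta''\partial_rQ+2\theta'\partial_rQ').$$
In particular $v_0\to q'$ in $L^1$. Pair the second identity with $D\psi_L$ over one period and use (2.2) and (2.3). This gives
$$\lambda=-(d+o(1))\,\ell^2-(4d\mu^2K+o(1))\,e^{-\mu L}(1-\cos\sigma).\tag{3.2}$$
The first assertion follows by contradiction.

For the second, take $\ell=0$ and $\sigma=\pi$. The same compactness argument bounds the resolvent in the supremum norm on any sufficiently small circle around $0$, uniformly for large $L$. The operator maps $v_0$ to $o(1)$, while $v_0$ does not tend to zero. By the maximum modulus principle the circle encloses an eigenvalue. So there are eigenvalues tending to $0$, and (3.2) applies to them. ∎

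## 4. Climbing dislocations

**Theorem 4.1.** *Assume (A1), (A2) and $K>0$. For every sufficiently large $L$, system (1.1) has a smooth bounded solution $u(x,y-ct)$, even in $x$, with*
$$c=\pi d/L+O(L^{-2}\log L)$$
*and the following properties.*

**(i)** *Outside a compact set there is a locally Lipschitz phase $\Theta$, with values in $\mathbb R/2L\mathbb Z$, such that*
$$u-Q_L(\Theta)\to0\quad\text{and}\quad\nabla\Theta\to(1,0)\qquad\text{as }|(x,y)|\to\infty .$$
*The phase changes by $-2L$ along every large, positively oriented circle.*

**(ii)** *As $y\to+\infty$, $u\to Q_L(x-L/2)$ uniformly in $x$. As $y\to-\infty$, $u\to Q_L(x+L/2)$ locally uniformly in $x$.*

**(iii)** *Up to a uniform error $O(1/L)$, $u$ consists of the states $u_\pm$ separated by copies of the front $q$. One front follows a curve within distance $O(\log L)$ of $y=-\frac L\pi\log\cos\frac{\pi x}L$. The others follow graphs $x=\pm h_j(y)$, $j\ge1$, with $h_j(\pm\infty)=(j\pm\frac12)L$.*

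With $k=c/d$, we must solve
$$\mathcal F(u):=\Delta u+kBu_y+g(u)=0 .$$
The unknown will be a family $b=(b_\alpha)$ of right-hand sides for model problems, one for each interface and one for each state $u_\pm$. From $b$ we construct $k$, the interfaces and a function $u$ for which $\mathcal F(u)$ equals $b$ up to a smaller remainder. A fixed point then makes $b$ cancel the remainder.

### 4.1. The model problems

Set
$$k_0=\pi/L,\quad\delta=L^{-3/2}\log L,\quad\rho=L^{1/2},\quad Y_+=L^{5/4},\quad Y_-=\mu L^2/3 .$$
Fix a smooth weight $w(y)\ge1$ such that:

- $w=e^{\mu L/3}$ on $(-\infty,-Y_-]$, and $w$ is comparable to $e^{|y|/L}$ on $[-Y_-,\infty)$;
- $w$ is constant near $0$, and $|w'|+L|w''|\lesssim w/L$.

Then $w(y)\lesssim e^{|y-y'|/L}w(y')$. Write $\|v\|_w=\|wv\|_{L^2}$, and let $H^2_w$ be the corresponding Sobolev space. For sequences indexed by $j$, $|\cdot|$ is the $\ell^2$ norm. A term is *negligible* if its norm $\|\cdot\|_w$ is $O(e^{-L^{1/4}})$.

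For each $\alpha\in\{0,1,2,\dots\}\cup\{+,-\}$ take a copy of $\mathbb R^2$. For $\alpha=j$ it has coordinates $(z,s)$ and weight $w(s)$, except that for $j=0$ the weight is $w(|s|)$. For $\alpha=\pm$ it has coordinates $(x,y)$ and weight $w(y)$.

Let $\mathcal H$ be the Hilbert space of families $b=(b_\alpha)$ with
$$\|b\|^2=\sum_\alpha\|b_\alpha\|_w^2<\infty,$$
where $b_0$ is even in $s$ and $b_\pm$ are even in $x$. Let $\mathcal B$ be its closed ball of radius $\delta$. All estimates below are uniform in $b\in\mathcal B$ as $L\to\infty$.

**Lemma 4.2.** *Let $\Pi=I-q'\langle\psi,\cdot\rangle$ act in the variable $z$. For $\|e\|_w<\infty$, each of the problems*
$$(\partial_s^2+A)\phi=\Pi e,\quad\langle\psi,\phi(\cdot,s)\rangle=0,\qquad\text{and}\qquad(\Delta+g'(u_\pm))\phi=e$$
*has a unique solution in $H^2_w$, and $\|\phi\|_{H^2_w}\lesssim\|e\|_w$.*

*Proof.* The operator $A-\ell^2=D^{-1}\mathcal L(\ell)$ commutes with $\Pi$. By (A1) it is invertible on the range of $\Pi$ for every real $\ell$, with the usual elliptic bound for large $\ell$. Fourier transformation in $s$ gives the first claim for $w=1$. The second follows from the invertibility of $g'(u_\pm)-\ell^2$. Conjugation by $w$ preserves the constraint and changes the operators by $O(1/L)$ as maps from $H^2$ to $L^2$. ∎

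### 4.2. The interfaces

Fix $b\in\mathcal B$ and put $m_j(s)=\langle\psi,b_j(\cdot,s)\rangle$. The function $m_0$ determines $k$ and the normal displacement $\eta$ of the curved interface, which we call the finger. Unless stated otherwise, $\operatorname{sech}$ and $\tanh$ have the argument $k_0s$ in this section.

**Lemma 4.3.** *There are a number $k$ and an even function $\eta$, with $(k-k_0,\eta)$ linear in $m_0$, such that*
$$\eta''+k_0\tanh\cdot\,\eta'+k_0^2\operatorname{sech}^2\!\cdot\,\eta+(k-k_0)\operatorname{sech}=-m_0 .\tag{4.1}$$
*They satisfy*
$$|k-k_0|\lesssim L^{-2}\log L,\qquad L^{-2}\|\eta\|_w+L^{-1}\|\eta'\|_w+\|\eta''\|_w\lesssim\delta,$$
*and $|\eta|+L|\eta'|\lesssim\log L$.*

*Proof.* Put $k-k_0=-L^{-1}\int m_0$, which is $O(L^{-1/2}\delta)$. Then $\tilde m=m_0+(k-k_0)\operatorname{sech}$ is even, has integral zero, and satisfies $\|\tilde m\|_w\lesssim\delta$. The function $\operatorname{sech}$ solves the homogeneous equation. Reduction of order gives, for $s\ge0$,
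$$\eta(s)=\int_0^s\frac{\cosh k_0t}{\cosh k_0s}\,I(t)\,dt,\qquad I(t)=\int_t^\infty\tilde m .$$
Since $I(0)=0$, the even extension solves (4.1).

As $k_0>3/L$, Young's inequality gives $\|I\|_w\lesssim L\delta$ and $\|\eta\|_w\lesssim L^2\delta$. The derivatives are bounded by $\eta'=I-k_0\tanh\cdot\,\eta$ and (4.1). The pointwise bounds follow by interpolation. ∎

The other interfaces are determined by $m=(m_j)_{j\ge1}$. For a sequence $X=(X_j)_{j\ge1}$ define
$$r_1=2X_1,\qquad r_j=X_j-X_{j-1}\ \ (j\ge2),\qquad T_j(X)=p(r_{j+1})-p(r_j).$$
Let $X^\infty_j=(j+\frac12)L$, and let $\mathbf 1_-$ be the indicator function of $\{y<-Y_-\}$. We solve
$$kX'-\mathbf 1_-T(X)=-m,\qquad |X-X^\infty|\to0\ \text{ as }y\to+\infty,\tag{4.2}$$
and set
$$h(y)=k\int_0^\infty e^{-kt}X(y-t)\,dt .$$
Then $h'=k(X-h)$, so that
$$h''+kh'=kX'.\tag{4.3}$$

**Lemma 4.4.** *Problem (4.2) has a unique solution with $X-X^\infty\in H^1_{\rm loc}(\mathbb R;\ell^2)$. All gaps of $X$ and $h$ are at least $2L/3$. Moreover,*
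$$L^{-2}\|h-X\|_w+L^{-1}\|h'\|_w+\|h''\|_w+\|\mathbf 1_-T(X)\|_w+L^{-2}\|\mathbf 1_{y>0}(h-X^\infty)\|_w\lesssim\delta .$$
*Finally, $|h'|\lesssim L^{-1}\log L$ everywhere, and $|h-X^\infty|\lesssim\log L$ for $y\ge-Y_-$.*

*Proof.* For $y\ge-Y_-$ we have $X=X^\infty+k^{-1}\int_y^\infty m$. Hence $|X-X^\infty|\lesssim L^{3/2}\delta=\log L$ there, and $\|\mathbf 1_{y>0}(X-X^\infty)\|_w\lesssim L^2\delta$.

For $y<-Y_-$ we solve (4.2) in the direction of decreasing $y$. The map $T:X^\infty+\ell^2\to\ell^2$ is locally Lipschitz. It is the gradient of
$$\mathcal E(X)=\tfrac12\Psi(r_1)+\sum_{j\ge2}\Psi(r_j),\qquad\Psi(r)=\int_L^r(p(L)-p(t))\,dt .$$
Since $K>0$, the function $\Psi$ is convex and nonnegative. Squaring (4.2) and integrating gives
$$2k\,\mathcal E(X(y))+\int_y^{-Y_-}\big(k^2|X'|^2+|T(X)|^2\big)=2k\,\mathcal E(X(-Y_-))+\int_y^{-Y_-}|m|^2 .\tag{4.4}$$

At $y=-Y_-$ all gaps exceed $L-C\log L$, so $\mathcal E\le L^Ce^{-\mu L}$ there. The right-hand side of (4.4) is therefore $O(\delta^2e^{-2\mu L/3})$. This gives global existence and
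$$\|kX'\|_w+\|\mathbf 1_-T(X)\|_w\lesssim\delta .$$
It also gives $\mathcal E(X(y))=o(e^{-2\mu L/3})$. Since $\Psi(2L/3)\sim2Ke^{-2\mu L/3}$, every gap of $X$ is at least $2L/3$. The gaps of $h$ are averages of those of $X$.

Finally, $h'$ is the same average of $X'$, and $k>3/L$. So Young's inequality gives $\|h'\|_w\lesssim L\delta$. The remaining bounds follow from (4.3), the identity $h-X=-h'/k$, and interpolation. ∎

We need no upper bound on the gaps, because the estimates of section 2 are uniform in large $r$.

### 4.3. The approximate solution

The grim reaper of width $L$, parametrized by arc length, is
$$s\mapsto k_0^{-1}(\arcsin\tanh k_0s,\ \log\cosh k_0s).$$
Using a fixed cutoff, we modify it symmetrically on $Y_+-2\le y\le Y_+-1$, so that it continues along the lines $x=\pm L/2$. Let $\gamma(s)$ be the resulting curve, $\mathbf n$ its outer normal and $\kappa$ its curvature. Before the modification,
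$$\kappa=k_0\operatorname{sech},\qquad\gamma_2'=\tanh,\qquad\mathbf n_2=-\operatorname{sech}.\tag{4.5}$$
From the modified part onwards, these identities and their derivatives hold up to $O(L^Ce^{-\pi|s|/L})$. Such errors are negligible, since there $|s|\ge Y_+-2$.

We introduce coordinates on tubes $|z|\le5\rho$ around the interfaces:
$$(x,y)=\gamma(s)+(z+\eta(s))\,\mathbf n(s)\quad(j=0),\qquad z=|x|-h_j(y),\ \ s=y\quad(j\ge1).$$
The tubes are disjoint, and the Jacobians have modulus $1+o(1)$. On tube $0$ the weights $w(y)$ and $w(|s|)$ are comparable. For $y\ge Y_+$, tube $0$ has $z=|x|-h_0(y)$ with $h_0=L/2+\eta$. A function $v$ on the model plane $j$ is identified with $R^jv(z,s)$ on tube $j$.

The curves $z=0$ divide the plane into regions that belong alternately to two sets $\Omega_-$ and $\Omega_+$, with the inside of the finger in $\Omega_-$. Take $\chi\in C_c^\infty(-3,3)$ with $\chi=1$ on $[-2,2]$. On tube $j$ put
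$$\chi_j=\chi(z/\rho),\qquad\zeta_j=\chi(2z/3\rho),\qquad\hat\chi_j=\chi(2z/\rho),$$
and extend these functions by zero. Set
$$\chi_\pm=\mathbf 1_{\Omega_\pm}\Big(1-\sum_j\chi_j\Big),\qquad\zeta_\pm=\mathbf 1_{\Omega_\pm}\Big(1-\sum_j\hat\chi_j\Big).$$
Then
$$\sum_\alpha\chi_\alpha=1,\qquad\zeta_\alpha\chi_\alpha=\chi_\alpha .\tag{4.6}$$

The approximate solution is made of three even functions.

- $U^-$ is the glued profile (2.5) with positions $x_j=h_j(y)$ and $x_{1-j}=-h_j(y)$, $j\ge1$. It contains no finger.
- $U^+$, defined for $y\ge Y_+$, is the glued profile with positions $x_j=h_j(y)$ and $x_{-1-j}=-h_j(y)$, $j\ge0$.
- $U^f=\bar u+\zeta_0\,(q(z)+\kappa(s)q_1(z)-\bar u)$, where $\bar u=u_-$ inside the finger and $\bar u=u_+$ outside it.

Here $q_1$ is a fixed decaying solution of $Aq_1=Bq'-q'$. It exists by (2.1), and it decays, with its derivatives, at any rate below $\mu$. With $\theta_+=\theta(y-Y_+-1)$, put
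$$U=(1-\theta_+)(U^-+U^f-u_+)+\theta_+U^+ .$$

The leading errors are the following functions on the model planes:
$$E_0=-(\eta''+k_0^2\operatorname{sech}^2\!\cdot\,\eta)\,q'-\big(k_0\tanh\cdot\,\eta'+(k-k_0)\operatorname{sech}\big)Bq'+\eta'^2q'',$$
$$E_j=-h_j''q'-kh_j'Bq'+h_j'^2q''+\mathbf 1_-Z_j\qquad(j\ge1).$$
Here $Z_j$ is the function of Lemma 2.2 for the gaps $r_j(h)$ and $r_{j+1}(h)$.

**Lemma 4.5.** *We have*
$$\sum_j\|E_j\|_w^2\lesssim(\delta\log L)^2,\qquad\sum_j\|\langle\psi,E_j\rangle-m_j\|_w^2=o(\delta^2),\qquad\Big\|\mathcal F(U)-\sum_j\zeta_jE_j\Big\|_w=o(\delta).$$

*Proof.* The gaps are at least $2L/3$, so $|T(h)-T(X)|\lesssim e^{-2\mu L/3}|h-X|$, which is negligible. The first bound now follows from Lemmas 2.2, 4.3 and 4.4. By (2.1) and (4.1)–(4.3),
$$\langle\psi,E_0\rangle=m_0,\qquad\langle\psi,E_j\rangle-m_j=\mathbf 1_-\big(\langle\psi,Z_j\rangle-T_j(X)\big).$$
Lemmas 2.2 and 4.4 give the second bound. We prove the third in three steps.

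*The glued profiles.* By (2.2), $P-q$ and the $r_\pm$-derivatives of $P$ are $O(e^{-\mu L/3})$ in $H^2$ of a cell. So on cell $j$,
$$\mathcal F(U^\pm)=R^j\big(Z_j-h_j''q'-kh_j'Bq'+h_j'^2q''\big),$$
with $Z_j$ evaluated at the gaps of $U^\pm$. The error in this formula has $L^2_x$ norm
$$\lesssim e^{-\mu L/3}\sum_{|i-j|\le1}(|h_i'|+|h_i''|).$$
This is negligible, and so is the effect of multiplying by $\zeta_j$.

The terms $Z_j$ are negligible for $y\ge-Y_-$. For $U^-$ on $-Y_-\le y\le Y_++2$, their $\ell^2$ norm is at most $L^Ce^{-\mu L}$, while $w\lesssim e^{\mu L/3}$. For $U^+$, their $\ell^2$ norm is at most $L^Ce^{-\mu L}(|h-X^\infty|+|\eta|)$.

On cell $0$ of $U^+$, the remaining expression differs from $E_0$ by $-(k-k_0)\eta'Bq'$ and negligible terms. The norm of this difference is $o(\delta)$.

*The finger, for $y\le Y_++2$.* Let $\tilde z=z+\eta$ and $\vartheta=1+\kappa\tilde z$. In the coordinates $(\tilde z,s)$,
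$$\Delta=\partial_{\tilde z}^2+\frac\kappa\vartheta\partial_{\tilde z}+\frac1{\vartheta^2}\partial_s^2-\frac{\tilde z\kappa'}{\vartheta^3}\partial_s,\qquad\partial_y=\mathbf n_2\partial_{\tilde z}+\frac{\gamma_2'}\vartheta\partial_s.\tag{4.7}$$
Therefore
$$\mathcal F(q(z))=\frac\kappa\vartheta q'+\frac{\eta'^2q''-\eta''q'}{\vartheta^2}+\frac{\tilde z\kappa'\eta'}{\vartheta^3}q'+k\Big(\mathbf n_2-\frac{\gamma_2'\eta'}\vartheta\Big)Bq' .$$
Insert (4.5) and $\kappa/\vartheta=\kappa-\kappa^2\eta-\kappa^2z+O(\kappa^3\tilde z^2)$. Apart from negligible terms, the result is $\kappa(q'-Bq')+E_0$ plus a remainder bounded by a constant times
$$e^{-\mu|z|/2}\Big(L^{-2}\operatorname{sech}+L^{-1}(\log L)^2\big(|\eta''|+L^{-1}|\eta'|\big)\Big).\tag{4.8}$$
Adding $\kappa q_1$ contributes $\kappa Aq_1$, which cancels $\kappa(q'-Bq')$, and further terms bounded by (4.8). The norm of (4.8) is $O(L^{-3/2})=o(\delta)$. The cutoff $\zeta_0$ causes errors with a factor $e^{-\mu\rho}$, on a set of polynomial area where $w\lesssim e^{L^{1/4}}$. These are negligible.

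*The joints.* We have
$$\mathcal F(U^-+U^f-u_+)-\mathcal F(U^-)-\mathcal F(U^f)=O(|U^--u_+|\,|U^f-u_+|).$$
Where $U^f\ne u_+$, the first factor is $O(e^{-\mu L/2})$. So this term is negligible on $y\le Y_++2$.

On the strip $Y_+\le y\le Y_++2$, the functions $U^+$ and $U^-+U^f-u_+$ coincide for $|x|\ge h_1+1$. On the rest of the strip, both are within $O(e^{-\mu\rho})$ in $H^2$ of
$$q(|x|-h_0)+Rq(|x|-h_1)-u_+ .$$
Hence the interpolation by $\theta_+$ has a negligible effect. ∎

### 4.4. The fixed point

Using Lemma 4.2, define $\phi_\alpha$ by
$$(\partial_s^2+A)\phi_j=\Pi(b_j-E_j),\qquad(\Delta+g'(u_\pm))\phi_\pm=b_\pm .$$
Set $\phi=\sum_\alpha\zeta_\alpha\phi_\alpha$ and $u=U+\phi$. By uniqueness the $\phi_\alpha$ inherit the symmetries of $b$, so $u$ is even in $x$. Lemma 4.5 and the Sobolev embedding give
$$\Big(\sum_\alpha\|\phi_\alpha\|_{H^2_w}^2\Big)^{1/2}+\|\phi\|_\infty\lesssim\delta\log L.\tag{4.9}$$

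**Lemma 4.6.** *The function $u$ lies in $H^2_{\rm loc}$, and $\mathcal R:=\mathcal F(u)-\sum_\alpha\zeta_\alpha b_\alpha$ satisfies $\|\mathcal R\|_w=o(\delta)$.*

*Proof.* We compare $\mathcal F'(U)=\Delta+kB\partial_y+g'(U)$ with the model operators.

In the coordinates of tube $j$, the coefficients of $\mathcal F'(U)$ differ from those of $\partial_s^2+A$ by $O(L^{-1/2})$. This follows from (4.7), Lemmas 4.3 and 4.4, and the bound $U=R^jq(z)+O(1/L)$. The one exception is a term $h_j''\partial_z$, or $\vartheta^{-2}\eta''\partial_z$ for $j=0$. For this term the trace inequality gives
$$\|h_j''\partial_zv\|_w\le\|h_j''\|_w\sup_s\|\partial_zv(\cdot,s)\|_{L^2}\lesssim\delta\|v\|_{H^2},$$
and likewise with $\eta''$. The same estimate shows that $u\in H^2_{\rm loc}$. Commutators with $\zeta_j$ are $O(1/\rho)$.

On the support of $\zeta_\pm$ we have $U=u_\pm+O(1/L)$. The first derivatives of $\zeta_\pm$ are $O(1/\rho)$. So is $\Delta\zeta_\pm$, apart from terms $O(|h_j''|/\rho)$ on tube $j$ and $O(|\eta''|/\rho)$ on tube $0$. After multiplication by $\phi_\pm$, these terms have total norm $\lesssim\delta\|\phi_\pm\|_\infty$.

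The supports have bounded overlap. So by (4.9),
$$\mathcal F'(U)\phi=\sum_j\zeta_j\Pi(b_j-E_j)+\sum_\pm\zeta_\pm b_\pm$$
up to an error of norm $O(L^{-1/2}\delta\log L)$. The terms nonlinear in $\phi$ have norm $O((\delta\log L)^2)$. Finally,
$$\Pi(b_j-E_j)+E_j=b_j+q'\big(\langle\psi,E_j\rangle-m_j\big),$$
and Lemma 4.5 completes the proof. ∎

*Proof of Theorem 4.1: existence.* Let $\mathcal T(b)_\alpha$ be the function $-\chi_\alpha\mathcal R$, regarded as a function on the model plane $\alpha$. By Lemma 4.6, $\mathcal T$ maps $\mathcal B$ into itself for large $L$.

Fix such an $L$. We claim that $\mathcal T$ is weakly continuous. Suppose $b^n\rightharpoonup b$. By linearity, $k^n\to k$, and $\eta^n\to\eta$ weakly in $H^2$ and in $C^1_{\rm loc}$.

Each $X^n_j$ is bounded in $H^1_{\rm loc}$. So along a subsequence, every $X_j^n$ converges locally uniformly. By the uniform bounds, the limit solves (4.2) in the class of Lemma 4.4. It therefore equals $X$, and the whole sequence converges. Since $|X^n-X^\infty|\le C_L(1+|y|^{1/2})$, it follows that $h_j^n\to h_j$ in $C^1_{\rm loc}$ and weakly in $H^2_{\rm loc}$.

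Hence $E_j^n\rightharpoonup E_j$ in $L^2$ and $\phi_\alpha^n\rightharpoonup\phi_\alpha$ in $H^2_w$. The coordinate maps converge in $C^1_{\rm loc}$, and a compact set meets only boundedly many tubes. So $u^n\to u$ locally uniformly, and $\mathcal R^n\to\mathcal R$ in distributions. With the uniform bound of Lemma 4.6 this yields $\mathcal T(b^n)\rightharpoonup\mathcal T(b)$.

In the weak topology, $\mathcal B$ is compact, convex and metrizable. The Schauder–Tychonoff theorem gives a fixed point. For it, (4.6) yields
$$\sum_\alpha\zeta_\alpha b_\alpha=-\sum_\alpha\chi_\alpha\mathcal R=-\mathcal R,$$
that is, $\mathcal F(u)=0$. The solution is bounded, and it is smooth by elliptic regularity. Lemma 4.3 gives the formula for $c=dk$.

### 4.5. The far field

*Proof of Theorem 4.1: (i)–(iii).* Each $\phi_\alpha$ tends to zero at infinity, and their $H^2$ norms are square summable. So $\phi\to0$ at infinity, and it suffices to examine $U$.

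Since $h'\in H^1(\mathbb R;\ell^2)$, both $|h'|$ and $|h-X|$ tend to zero as $|y|\to\infty$. As $y\to+\infty$, we have $|h-X^\infty|\to0$ and $h_0\to L/2$. For $y$ in a compact interval, $h-X^\infty$ and $h'$ range over compact subsets of $\ell^2$. Their entries therefore tend to zero uniformly as $j\to\infty$.

It remains to treat $y\to-\infty$. By (4.4) and the lower bound on the gaps, $T(X)$ lies in $H^1((-\infty,-Y_-);\ell^2)$. Hence $|T(X)|\to0$. Put $\pi_j=p(r_j(X))-p(L)$, so that $T_j=\pi_{j+1}-\pi_j$. Since $\pi_j^2\le C_L\Psi(r_j)$ for $r_j\ge2L/3$, identity (4.4) bounds $|\pi|$. Therefore
$$\sup_j\pi_j^2\le2\,|\pi|\,|T(X)|\to0 .$$
So all gaps tend to $L$, uniformly in $j$. In particular $h_j\to(j-\frac12)L$. This proves (ii) and, together with (4.9), also (iii).

Now define the phase by
$$\Theta(h_j(y),y)=jL,\qquad\Theta(-h_j(y),y)=-(j+1)L,$$
for $j\ge1$, and also for $j=0$ when $y>Y_++2$. Interpolate linearly in $x$ between neighbouring interfaces. The one exception is the central gap $|x|<h_1$ for $y<-Y_-$. There we let $\Theta$ increase linearly from $-2L$ to $-L$, which equals $L$ modulo $2L$.

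This defines $\Theta$ outside a compact set, and its increment around a large circle is $-2L$. At infinity the gaps tend to $L$ and the slopes tend to $0$. By (2.5), $U-Q_L(\Theta)\to0$ and $\nabla\Theta\to(1,0)$. ∎

## 5. The singularly perturbed bi-stable systems

We return to (1.2), with $\tau>0$ fixed and $F$ smooth up to $\varepsilon=0$. In the fast variables $(x,y)/\varepsilon$, it is of the form (1.1) with
$$D=\operatorname{diag}(1,1/\varepsilon^2\tau),\qquad g=\big((1+V-U^2)U,\ \varepsilon^2F\big).$$
Write $\xi=x/\varepsilon$ and $u_0=\tanh(\xi/\sqrt2)$. Define
$$G_1=\frac{d}{dV}F(1+V,V;\varepsilon)\Big|_{V=0},\qquad H_0=-\frac{\partial F}{\partial(U^2)}(1,0;\varepsilon),\qquad J=\int_{\mathbb R}F(u_0^2,0;0)\,d\xi .$$
We assume that, at $\varepsilon=0$,
$$G_1<0,\qquad H_0+G_1<2\tau .\tag{5.1}$$
This is the regular regime in which [9, §4.1] proves stability on the line.

We use two facts from [9]. First, for small $\varepsilon$ the states $(\pm1,0)$ are linearly stable at all wave numbers [9, §3.1]. Second, there is a front $q=(U_h,V_h)$ with $U_h$ odd, $V_h$ even and $|U_h-u_0|+|V_h|\lesssim\varepsilon$ [9, §2.1]. By its construction, the front approaches $(\pm1,0)$ along the Fenichel fibres of an $O(\varepsilon)$ slow orbit converging to a saddle. Consequently $q-u_\pm$ and its first two derivatives are $O(\varpi)$ on $\pm\xi\ge0$, where
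$$\varpi=e^{-|\xi|}+\varepsilon e^{-c_0\varepsilon|\xi|}$$
for some $c_0>0$. Note that $\|\varpi\|_1+\|\varpi\|_2\lesssim1$.

**Theorem 5.1.** *Assume (5.1) and let $\varepsilon>0$ be small. Then $q$ satisfies (A1), with $d=1+O(\varepsilon)$. In particular, it is spectrally stable as a planar front. If $J\ne0$, it also satisfies (A2), and $K$ has the sign of $J$.*

*Hence, if $J>0$, system (1.2) has spectrally stable stripes of every sufficiently large spacing $\Lambda$. They carry an isolated dislocation whose speed is asymptotic to $\pi d\varepsilon^2/\Lambda$ as $\Lambda\to\infty$. If $J<0$, the stripes of large spacing are unstable.*

For the example $F=H_0U^2(1+V-U^2)+G_1V$ of [9], one finds $J=\frac23\sqrt2H_0$. Stable stripes with dislocations thus exist whenever $G_1<0<H_0<2\tau-G_1$. Long-wavelength criteria for planar interfaces in other singularly perturbed systems are derived in [1].

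For $\operatorname{Re}\lambda\ge0$, the spectrum of $\mathcal L(\ell)$ consists of isolated eigenvalues of finite multiplicity. For these, the energy estimate gives $|\lambda|+\ell^2\le C$, uniformly in $\varepsilon$. With $\nu=\lambda+\ell^2$, they are governed by
$$\begin{aligned}&(S-\nu)u+\alpha v=0,\qquad S=\partial_\xi^2+1+V_h-3U_h^2,\\&v''-\ell^2v+\varepsilon^2\big(\beta u+(F_V-\tau\lambda)v\big)=0 .\end{aligned}\tag{5.2}$$
Here $(\alpha,\beta)=(U_h,F_U)$, and the derivatives of $F$ are evaluated along the front. The kernel of $A^*$ consists of the pairs $(u,\varepsilon^{-2}v)$, where $(u,v)$ solves (5.2) with $\lambda=\ell=0$ and $(\alpha,\beta)=(F_U,U_h)$. In both cases $\alpha$ and $\beta$ are odd, and $\alpha\beta\to-2H_0$ as $|\xi|\to\infty$.

The operator $S$ is $O(\varepsilon)$-close to $\partial_\xi^2+1-3u_0^2$. So it has an even ground state $e_\varepsilon=u_0'+O(\varepsilon)$ in $H^2$, with $|e_\varepsilon|\lesssim e^{-|\xi|}$, and the rest of its spectrum lies below $-1$. Put
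$$\Omega=\frac{\ell^2}{\varepsilon^2}+\tau\lambda-G_1-\frac{H_0\nu}{2+\nu},\qquad\mathcal G(\xi)=\frac{e^{-\varepsilon\sqrt\Omega|\xi|}}{2\varepsilon\sqrt\Omega}.$$

**Lemma 5.2.** *Let $\operatorname{Re}\lambda\ge0$ and $|\lambda|+\ell^2\le C$. For either choice of $(\alpha,\beta)$, every nonzero $H^2$ solution of (5.2) can be scaled so that*
$$u=e_\varepsilon+\frac{\alpha v}{2+\nu}+u_1,\qquad v=\varepsilon^2\,\mathcal G*(\beta e_\varepsilon)+v_1,$$
*where $u_1\perp e_\varepsilon$ and*
$$\|u_1\|_{H^2}+\|v\|_\infty\lesssim\varepsilon^2,\qquad\|v_1\|_\infty\lesssim\varepsilon^{5/2},\qquad\|v\|_2\lesssim\varepsilon^{3/2}.$$

*Proof.* The number $\Omega$ stays a fixed distance from $(-\infty,0]$. If not, a limit $\varepsilon\to0$ would give $s\ge0$ and $\operatorname{Re}\lambda\ge0$ with
$$\tau\lambda^2+(2\tau-G_1-H_0+s)\lambda+2(s-G_1)=0 .$$
This is impossible, since all coefficients are positive by (5.1).

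As $\Omega-\ell^2/\varepsilon^2$ is bounded, it follows that $\operatorname{Re}\sqrt\Omega\gtrsim|\sqrt\Omega|\gtrsim1$. Hence, for $1\le r\le\infty$,
$$\|\mathcal G\|_r\lesssim\varepsilon^{-1-1/r},\qquad\|\mathcal G'\|_r\lesssim\varepsilon^{-1/r},\qquad\|(\mathcal G*b)''\|_2\lesssim\|b\|_2 .$$

Write $u-\alpha v/(2+\nu)=te_\varepsilon+u_1$ with $u_1\perp e_\varepsilon$. Then (5.2) becomes
$$(2+\nu)(S-\nu)(te_\varepsilon+u_1)=-\big((3+V_h-3U_h^2)\alpha+\alpha''\big)v-2\alpha'v'-\alpha v'',$$
$$v=\varepsilon^2\,\mathcal G*\big(t\beta e_\varepsilon+\beta u_1+O(\varpi)v\big).$$
Let $N_v=\|v\|_\infty+\|v'\|_\infty+\|v''\|_2$. Projecting the first equation onto $e_\varepsilon^\perp$ gives $\|u_1\|_{H^2}\lesssim N_v$.

Since $\beta e_\varepsilon$ is odd, it is the derivative of a function that is $O(e^{-|\xi|})$. Moving this derivative onto $\mathcal G$ gives
$$\|\mathcal G*(\beta e_\varepsilon)\|_\infty\lesssim1,\qquad\|\mathcal G*(\beta e_\varepsilon)\|_2\lesssim\varepsilon^{-1/2}.$$
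The second equation now yields
$$N_v\lesssim\varepsilon^2|t|+\varepsilon^{1/2}\|u_1\|_2+\varepsilon\|v\|_\infty .$$
So $N_v+\|u_1\|_{H^2}\lesssim\varepsilon^2|t|$. In particular $t\ne0$, and we scale to $t=1$. The bounds on $v_1$ and $\|v\|_2$ follow from the second equation and Young's inequality. ∎

*Proof of Theorem 5.1.* The operator $A$ is Fredholm of index zero and has $q'$ in its kernel. So $A^*$ has a kernel element $(u^*,\varepsilon^{-2}v^*)$, which we scale as in Lemma 5.2.

Pair it with an eigenfunction $(u,v)$ for which $\operatorname{Re}\lambda\ge0$:
$$(\lambda+\ell^2)\int u^*u+(\ell^2+\varepsilon^2\tau\lambda)\,\varepsilon^{-2}\!\int v^*v=0 .$$
By Lemma 5.2,
$$\int u^*u=\|u_0'\|_2^2+O(\varepsilon),\qquad\varepsilon^{-2}\!\int v^*v=O(\varepsilon).\tag{5.3}$$
Since $|\lambda+\ell^2|\ge(|\lambda|+\ell^2)/\sqrt2$, this forces $\lambda=\ell=0$.

The kernel is one-dimensional, because $t\neq0$ for every nonzero solution. It is spanned by $q'$, for which $t=1+O(\varepsilon)$. By (5.3), the pairings of $(u^*,\varepsilon^{-2}v^*)$ with $q'$ and with $D^{-1}q'$ both equal $\|u_0'\|_2^2+O(\varepsilon)$. So $0$ is algebraically simple, $d=1+O(\varepsilon)$, and $\psi$ is a positive multiple of $(u^*,\varepsilon^{-2}v^*)$. This proves (A1).

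The eigenvalues of $-g'(u_+)$ are $2+O(\varepsilon^2)$ and $\mu^2=-\varepsilon^2G_1+O(\varepsilon^4)$. The right and left eigenvectors for $\mu^2$ are $(\frac12+O(\varepsilon^2),1)$ and $(O(\varepsilon^2),1)$. So $K$ has the sign of $a_2a_2^*$, the product of the second components of $a$ and $a^*$.

Let $(u,v)$ be either of the two scaled solutions with $\lambda=\ell=0$. Expanding $\mathcal G$ in Lemma 5.2 gives
$$e^{\mu/\varepsilon}v(1/\varepsilon)=\tfrac12\varepsilon^2\Big(\int\xi\beta u_0'\,d\xi+o(1)\Big).\tag{5.4}$$
Integration by parts shows that the integral tends to $-J$ for $\beta=F_U$, and to $\sqrt2$ for $\beta=U_h$.

It remains to pass from $\xi=1/\varepsilon$ to infinity. On $[1/\varepsilon,\infty)$, diagonalize the limiting coefficient matrix. This gives a slow coordinate $v_s=v+O(\varepsilon^2)u$ and a fast coordinate $v_f=u+O(1)v$, with
$$v_s''-\mu^2v_s=O(\varepsilon^3e^{-c_0\varepsilon\xi})(|u|+|v|),\qquad v_f''-(2+O(\varepsilon^2))v_f=O(\varepsilon)(|u|+|v|).$$
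Let $N_\infty=\sup_{\xi\ge1/\varepsilon}e^{\mu\xi}(|u|+|v|)$, which is finite. The Dirichlet Green functions of the half-line give
$$e^{\mu\xi}v_s(\xi)=e^{\mu/\varepsilon}v_s(1/\varepsilon)+O(\varepsilon N_\infty),\qquad e^{\mu\xi}|v_f(\xi)|\lesssim|v_f(1/\varepsilon)|+\varepsilon N_\infty .$$
At $\xi=1/\varepsilon$, Lemma 5.2 gives $|u|+|v|\lesssim\varepsilon^2$. Hence $N_\infty\lesssim\varepsilon^2$, and $\lim_{\xi\to\infty}e^{\mu\xi}v$ equals (5.4) up to $O(\varepsilon^3)$.

We conclude that $a_2^*>0$ and $-\mu a_2=-\frac12\varepsilon^2(J+o(1))$. So $K$ has the sign of $J$. The remaining assertions are Theorems 3.1 and 4.1 with $\Lambda=\varepsilon L$. ∎

## 6. Discussion

### 6.1. The shape of the wake

Far behind the tip, (4.2) is close to a discrete heat equation in which $-y$ is the time. This suggests that the phase has an error function profile across a region $|x|\sim|y|^{1/2}$. We have proved that the local spacing and orientation converge, but we have not proved this finer law.

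### 6.2. Stability

Theorem 3.1 gives spectral stability of the diffusive type that underlies the nonlinear theory of planar wave trains [7]. Likewise, (A1) is the kind of spectral information used in the nonlinear theory of planar fronts [8]. We have not proved that the dislocation itself is stable or unique. The fixed point argument gives existence only.

### 6.3. Singular fronts and shorter spacings

In Theorem 5.1, the lower bound on $\Lambda$ depends on $\varepsilon$. The limit $\varepsilon\to0$ at fixed spacing couples all interfaces to each other and is not covered. Theorem 4.1 also applies to any singular front of [9], with $G_1=O(\varepsilon^2)$, that satisfies (A1) and (A2) with $K>0$. We have not checked these conditions in that regime.
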